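# A short proof of Sierpiński's conjecture on the multiplicities of totients

Claude

*Autonomous unpublished manuscript*

## Abstract

Ford proved in 1999 that for each $k\ge 2$ some value of Euler's function has exactly $k$ preimages, as Sierpiński had conjectured. We give a short proof, which also shows that this value may be taken divisible by any prescribed integer. Apart from elementary estimates, the only tools are the fundamental lemma of the sieve and the Bombieri–Vinogradov theorem.

## 1. Introduction

Write $A(m)$ for the number of positive integers $t$ with $\phi(t)=m$, where $\phi$ is Euler's function. Carmichael [1] conjectured that $A(m)$ is never 1, and Sierpiński conjectured that it takes every value $k\ge2$. The second conjecture was derived from Hypothesis H by Schinzel [11], and from the prime $k$-tuples conjecture by Ford [5]. Ford and Konyagin [7] showed unconditionally that a positive multiple of a value of $A$ is again a value of $A$, which settles the case of even $k$.

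The full conjecture was proved by Ford [6], by induction from $k$ to $k+2$. His argument starts from Chen's theorem [2] and produces totients of the form $mq(q-1)$ or $mpq(p-1)(q-1)$. Most of its 29 pages go to excluding unwanted preimages. This involves the distribution of the prime factors of $p-1$ and $q-1$, sieving quadratic polynomials, and a zero density estimate of Gallagher [9]. We know of no other unconditional proof.

We construct a totient of multiplicity $k$ in one step. It has few divisors, and every prime involved is a linear function of each variable, so unwanted preimages are easily avoided. The construction is as follows.

LEMMA 1.1. *Let $g,w,r\ge1$ and $0\le e_1,\dots,e_r\le f$ be integers, and let $B$ be a positive multiple of $3^fwg^r$. Let $n,a_1,\dots,a_r$ be integers greater than $1$, and put*
$$p_i=ga_i+1,\qquad s_i=3^{e_i}gna_i+1\qquad(1\le i\le r).$$
*Assume that*

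(i) *the $3r+1$ numbers $n,a_i,p_i,s_i$ are pairwise coprime and have no prime factor $\le B+1$;*

(ii) *all of the $p_i$ and $s_i$ are prime;*

(iii) *if $\ell$ is any other prime with $\ell-1\mid Bna_1\cdots a_r$, then $\ell-1\mid B$.*

*Then $m=3^fwg^rna_1\cdots a_r$ satisfies*
$$A(m)=\sum_{i=1}^r A(3^{f-e_i}w).$$

*Proof.* Let $\phi(t)=m$. By (iii), $t=t_0t_1$, where $t_0$ is composed of primes $\le B+1$ and $t_1$ of the primes $p_i,s_i$. By (i), no $p_i$ or $s_i$ divides $m$, so $t_1$ is squarefree. Removing all prime factors $\le B+1$ from both sides of $m=\phi(t_0)\phi(t_1)$ leaves
$$na_1\cdots a_r=\prod_{i:\ s_i\mid t}(na_i)\prod_{j:\ p_j\mid t}a_j .$$
The numbers $n,a_1,\dots,a_r$ exceed 1 and are pairwise coprime. Hence exactly one $s_i$ divides $t$, and for this $i$,
$$t_1=s_i\prod_{j\ne i}p_j,\qquad \phi(t_0)=\frac m{\phi(t_1)}=3^{f-e_i}w. \tag{1.1}$$
Conversely, let $i,t_0,t_1$ satisfy (1.1). Since $\phi(t_0)\le B$, the prime factors of $t_0$ are at most $B+1$. Thus $(t_0,t_1)=1$ and $\phi(t_0t_1)=m$. Different pairs $(i,t_0)$ give different products $t_0t_1$. □

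We cannot prescribe the exponents $e_i$. However, the pigeonhole principle will give two exponents $e<f$ and a single $n$ for which each of them may be used as often as we wish. This is enough for our main result.

THEOREM 1. *Every integer $k\ge2$ is a value of $A$. More precisely, for all $k\ge2$ and $g\ge1$, some multiple $m$ of $g$ has $A(m)=k$.*

The first assertion is Theorem 1 of [6]. The second also contains the inductive step, Theorem 2 of [6]. We deduce Theorem 1 from the next statement, in which $h$ will be the uncontrolled difference $f-e$.

THEOREM 2. *Given positive integers $g,w,R$, there is an integer $h\ge1$ with the following property. For all integers $u,v\ge0$ with $1\le u+v\le R$, some multiple $m$ of $g$ has*
$$A(m)=uA(w)+vA(3^hw).$$

*Proof of Theorem 1.* The preimages of $1$, $2$ and $8$ are $\{1,2\}$, $\{3,4,6\}$ and $\{15,16,20,24,30\}$. For $k=2$ and $k=5$, apply Theorem 2 with $(u,v)=(1,0)$, taking $w=1$ and $w=8$ respectively.

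Every other $k\ge2$ has the form $3u+4v'$ with $u,v'\ge0$. Apply Theorem 2 with $w=2$ and $R=k$. Whatever $h\ge1$ may be, we have
$$A(2\cdot3^h)\in\{2,4\}. \tag{1.2}$$
Indeed, $2\cdot 3^h$ exceeds 2 and is not divisible by 4, so each of its preimages is $\ell^j$ or $2\ell^j$ for an odd prime $\ell$. If $j\ge2$ then $\ell^j=3^{h+1}$, which gives two preimages. If $j=1$ then $\ell=2\cdot3^h+1$, which gives two more when this number is prime. Now take $v=4v'/A(2\cdot3^h)$, an integer by (1.2). Then $1\le u+v\le k$ and $uA(2)+vA(2\cdot3^h)=k$. □

The closest earlier argument is that of Ford and Konyagin [7], and we borrow its framework. There too, a totient is assembled from numbers free of small prime factors, the desired primes come from the Bombieri–Vinogradov theorem and a lower bound sieve, and all others are removed by an upper bound sieve. Lemma 1.1 is a relative of [7, Lemma 1]. In that lemma every choice of large primes leaves the same cofactor, so the multiplicity is multiplied by $r$. The idea of adding multiplicities by leaving different cofactors is Ford's ([5, §7], [6, Lemma 1.1]). Our use of the pigeonhole principle is in the spirit of the density arguments used to study the group generated by the shifted primes; see Elliott [4]. What we add is the configuration in Lemma 1.1, and the observation that, by (1.2), it suffices to reach *some* power of 3 as the ratio of two cofactors.

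Section 2 states the two results that we quote and derives three sieve estimates from them. Theorem 2 is proved in Section 3.

From now on $g,w,R$ are fixed. We may assume that $g$ is even, since it can be replaced by $2g$. Let $C\ge1$ be a constant, to be chosen in terms of $g,w,R$, and let $x$ be sufficiently large in terms of $g,w,R,C$. Put
$$L=\log x,\qquad K=\lfloor C\log L\rfloor,$$
so that $3^K\le L^{2C}$. Implied constants may depend on $g,w,R$, but *not on $C$* unless a subscript says so. The letter $\ell$ denotes a prime, $P(y)=\prod_{\ell<y}\ell$, and $\tau$ is the divisor function. We use freely Mertens' estimate for $\prod_{\ell<y}(1-1/\ell)$ and the bound $t/\phi(t)\ll\log\log 3t$.

## 2. Preliminary lemmas

The first lemma is a case of the fundamental lemma of the sieve (see [8, §6.5]). The hypothesis on $\rho$ implies the usual condition for a sieve of dimension 4, with an absolute constant.

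LEMMA 2.1. *There is an absolute constant $\beta\ge1$ with the following property. Let $\mathcal B$ be a finite sequence of integers, let $Y>0$ and $y\ge2$, and let $\rho$ be a multiplicative function with $0\le\rho(\ell)\le\min(4/\ell,4/5)$ for all $\ell$. For $d\mid P(y)$, write the number of terms of $\mathcal B$ divisible by $d$ as $Y\rho(d)+\eta_d$. Then, with $V=\prod_{\ell<y}(1-\rho(\ell))$,*
$$\Bigl|\#\{b\in\mathcal B:(b,P(y))=1\}-YV\Bigr|\le\frac{YV}2+\sum_{d\mid P(y),\ d\le y^\beta}|\eta_d|.$$

The second is the Bombieri–Vinogradov theorem ([10, Lemma 3.3]; see also [3, Ch. 28]). Here $\pi(T;q,1)$ counts the primes $\le T$ that are $1$ modulo $q$.

LEMMA 2.2. *Let $E(N,q)=\max_{2\le T\le N}|\pi(T;q,1)-\operatorname{li}(T)/\phi(q)|$. For each $H>0$,*
$$\sum_{q\le N^{0.49}}E(N,q)\ll_H\frac N{(\log N)^H}.$$

Put $\delta=1/(3\beta)$ and $z=x^\delta$. Call an integer *rough* if it exceeds 1 and has no prime factor less than $z$. A rough number $\le x^2$ has at most $2/\delta$ prime factors counted with multiplicity, and hence $O(1)$ divisors. For distinct positive integers $q_1,\dots,q_j$, let
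$$S(X;q_1,\dots,q_j)=\{a\le X:\ a\text{ is rough, and }q_1a+1,\dots,q_ja+1\text{ are prime}\}.$$
We allow $j=0$, in which case $S(X)$ is the set of rough numbers up to $X$.

LEMMA 2.3. *Let $X>0$ and $0\le j\le3$, and put $\Delta_i=q_i\prod_{i'<i}|q_i-q_{i'}|$. Then*
$$|S(X;q_1,\dots,q_j)|\ll\frac X{L^{j+1}}\prod_{i=1}^j\frac{\Delta_i}{\phi(\Delta_i)}.$$

*Proof.* We may assume that the set is nonempty, so $X\ge z$. For each of its elements $a$, the number $F(a)=a\prod_i(q_ia+1)$ is rough. The number of roots of $F$ modulo $\ell$ is
$$\nu(\ell)=1+\#\{i:\ell\nmid\Delta_i\}\le4,$$
and $\nu(\ell)<\ell$ for $\ell=2,3$ because $F$ takes a rough value. Extend $\nu$ multiplicatively, and apply Lemma 2.1 to $(F(a))_{1\le a\le X}$ with $Y=X$, $\rho(d)=\nu(d)/d$ and $y=z^\delta$. We have $|\eta_d|\le\nu(d)\le d$, so the remainders total at most $y^{2\beta}=z^{2/3}\ll X/L^4$. Finally,
$$V\le\prod_{\ell<y}\Bigl(1-\frac1\ell\Bigr)^{\nu(\ell)}\ll\frac1{L^{j+1}}\prod_{i=1}^j\frac{\Delta_i}{\phi(\Delta_i)}.\qquad\square$$

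The next lemma disposes of all unwanted primes.

LEMMA 2.4. *Let $0<X\le x^2$ and $0\le j\le2$, and let $d,q_1,\dots,q_j\le x^{R+2}$ be positive integers with the $q_i$ distinct. The number of $a\in S(X;q_1,\dots,q_j)$ having a divisor $b>1$ such that $db+1$ is a prime different from every $q_ia+1$ is*
$$\ll\frac{X(\log L)^3}{L^{j+2}}.$$

*Proof.* Write $a=bc$, so that $c$ is 1 or rough. The hypothesis on $b$ says that $d$ differs from every $q_ic$ and that
$$b\in S(X/c;\,q_1c,\dots,q_jc,d).$$
For this set, each $\Delta_i$ in Lemma 2.3 is at most $x^{O(1)}$, so $\Delta_i/\phi(\Delta_i)\ll\log L$. For a given $c$ there are therefore $O\bigl(X(\log L)^3/(cL^{j+2})\bigr)$ choices of $b$. The sum of $1/c$ is at most $\prod_{z\le\ell\le x^2}(1-1/\ell)^{-1}\ll1$. □

In Lemma 1.1 we shall take $n$ from the set $\mathcal N$ and $a_i$ from the set $\mathcal A_{e_i}(n)$, where
$$\mathcal N=S(x^2),\qquad\mathcal A_e(n)=S(x;\,g,\,3^egn).$$
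A lower bound for an individual $|\mathcal A_e(n)|$ would be a result of twin prime type. On average over $n$, however, such a bound is easy.

LEMMA 2.5. *Uniformly for $1\le e\le K$,*
$$\sum_{n\in\mathcal N}|\mathcal A_e(n)|\gg\frac{x^3}{L^4}.$$

*Proof.* Let $q\le x^2$ be even and let $x\le X\le x^2$. The set $\{1\le b\le X: qb+1\text{ prime}\}$ contains $\pi(qX+1;qd,1)$ multiples of $d$. Apply Lemma 2.1 to it with
$$Y=\frac{\operatorname{li}(qX+1)}{\phi(q)}\gg\frac XL,\qquad\rho(d)=\frac{\phi(q)}{\phi(qd)},\qquad y=z.$$
Here $\rho(\ell)=1/\ell$ if $\ell\mid q$, and $\rho(\ell)=1/(\ell-1)$ otherwise. As $q$ is even, $\rho$ is admissible in Lemma 2.1 and $V\gg1/L$. Discarding $b=1$, we obtain
$$|S(X;q)|\ge\frac{c_0X}{L^2}-\sum_{d\mid P(z),\ d\le x^{1/3}}E(qX+1,qd) \tag{2.1}$$
with an absolute constant $c_0>0$. Taking $q=g$ and $X=x$, and using Lemma 2.2, gives
$$|S(x;g)|\gg x/L^2. \tag{2.2}$$

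Next take $q=3^ega$ and $X=x^2$ in (2.1), and sum over $a\in S(x;g)$. Put $N=3^Kgx^3+1$. The moduli $3^egad$ are at most $gL^{2C}x^{4/3}\le N^{0.49}$. They are distinct for distinct pairs $(a,d)$, because $a$ is rough and $d\mid P(z)$. By Lemma 2.2 with $H=2C+5$, the error terms total $O_C(x^3/L^5)$. Counting the pairs $(n,a)$ in two ways, we get
$$\sum_{n\in\mathcal N}|\mathcal A_e(n)|=\sum_{a\in S(x;g)}|S(x^2;3^ega)|\ge\frac{c_0x^2}{L^2}|S(x;g)|-O_C\Bigl(\frac{x^3}{L^5}\Bigr).$$
Since $x$ is large in terms of $C$, the lemma follows from (2.2), with an implied constant independent of $C$. □

## 3. Proof of Theorem 2

Put $B=3^Kwg^R$. Then $B+1<z$ and $\tau(B)\ll K$. We first choose $n$ and two exponents, and then choose the $a_i$ one at a time.

*Step 1: the choice of $n$ and $h$.* By Lemma 2.3,
$$|\mathcal N|\ll\frac{x^2}L,\qquad|\mathcal A_e(n)|\ll\frac{x\log L}{L^3}\qquad(n\in\mathcal N,\ 1\le e\le K). \tag{3.1}$$
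Only one factor $\log L$ appears in the second bound, because $\Delta_1=g$ is fixed and $\Delta_2\le x^6$.

Call $n\in\mathcal N$ *bad* if $db+1$ is prime for some $d\mid B$ and some $b\mid n$ with $b>1$, and *good* otherwise. Applying Lemma 2.4 with $j=0$ to each $d\mid B$, we find that there are $O(Kx^2(\log L)^3/L^2)$ bad $n$.

We claim that there are a good $n$ and integers $1\le e<f\le K$ with
$$|\mathcal A_e(n)|\ge\frac x{L^{7/2}},\qquad|\mathcal A_f(n)|\ge\frac x{L^{7/2}}. \tag{3.2}$$
If not, then for each good $n$ at most one of the sets $\mathcal A_1(n),\dots,\mathcal A_K(n)$ is this large. Sum Lemma 2.5 over $e$, and use (3.1) for the good and the bad $n$ separately. This gives
$$\frac{Kx^3}{L^4}\ll\sum_{n\in\mathcal N}\sum_{e=1}^K|\mathcal A_e(n)|\ll\frac{x^2}L\Bigl(\frac{x\log L}{L^3}+\frac{Kx}{L^{7/2}}\Bigr)+\frac{Kx^2(\log L)^3}{L^2}\cdot\frac{Kx\log L}{L^3}.$$
Since $x$ is large in terms of $C$, it follows that
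$$K\ll\log L+\frac K{L^{1/2}}+\frac{K^2(\log L)^4}L\ll\log L,$$
with implied constants independent of $C$. But $K=\lfloor C\log L\rfloor$, so this is false once $C$ is chosen large enough. This proves the claim. Fix such $n,e,f$, and put $h=f-e$.

*Step 2: the choice of $a_1,\dots,a_r$.* Given $u$ and $v$, let $r=u+v$. Put $e_i=f$ for $1\le i\le u$ and $e_i=e$ for $u<i\le r$. Define $p_i$ and $s_i$ in terms of $a_i$ as in Lemma 1.1, and write
$$D_0=Bn,\qquad D_i=Bna_1\cdots a_i.$$
For $i=1,\dots,r$ in turn, we choose $a_i\in\mathcal A_{e_i}(n)$ so that

(a) the only primes $\ell$ with $\ell-1\mid D_i$ and $\ell-1\nmid D_{i-1}$ are among $p_i,s_i$;

(b) $a_ip_is_i$ is coprime to $n\prod_{j<i}a_jp_js_j$.

Suppose that $a_1,\dots,a_{i-1}$ have been chosen. Then $D_{i-1}\le x^{R+2}$ and $\tau(D_{i-1})\ll K$. A prime violating (a) has the form $db+1$ with $d\mid D_{i-1}$, $b\mid a_i$ and $b>1$, and it differs from $p_i$ and $s_i$. By Lemma 2.4 with $j=2$, applied to each $d\mid D_{i-1}$, condition (a) excludes
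$$O\bigl(Kx(\log L)^3/L^4\bigr)$$
elements of $\mathcal A_{e_i}(n)$. The number $n\prod_{j<i}a_jp_js_j$ has $O(1)$ prime factors $\ell$, all at least $z$. Each of them divides $a_ip_is_i$ for at most three residue classes of $a_i$ modulo $\ell$. So (b) excludes $O(x/z)$ elements. Both counts are $o(x/L^{7/2})$, and by (3.2) a suitable $a_i$ exists.

It remains to check the hypotheses of Lemma 1.1. We have $3^fwg^r\mid B$, since $f\le K$ and $r\le R$. Condition (ii) holds by the definition of $\mathcal A_{e_i}(n)$. All of $n,a_i,p_i,s_i$ are rough, and $z>B+1$. For each $i$ the numbers $a_i<p_i<s_i$ are pairwise coprime, the last two being prime. Together with (b), this gives (i).

For (iii), let $\ell$ be a prime other than the $p_i$ and $s_i$ with $\ell-1\mid D_r$. Applying (a) for $i=r,r-1,\dots,1$ gives $\ell-1\mid Bn$. Since $n$ is good, $\ell-1\mid B$.

By Lemma 1.1, the number $m=3^fwg^rna_1\cdots a_r$, which is a multiple of $g$, satisfies
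$$A(m)=\sum_{i=1}^rA(3^{f-e_i}w)=uA(w)+vA(3^hw).$$
This proves Theorem 2, and with it Theorem 1. □
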